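\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\surf}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}

\title{Computing Shortest Orienting Curves\\ in Time Subexponential in the Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple closed curve on a non-orientable surface is orienting if its complement is orientable. Bulavka, Colin de Verdi\`ere, and Fuladi showed that finding a shortest one on a combinatorial surface of genus $g$ and size $n$ is NP-hard, and can be done in $2^{O(g)}n\log n$ time. The smallest known dependence on the genus is $2^g$.

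We show that, for every $\eps>0$, the problem can be solved deterministically in $2^{\eps g}(nW)^{c(\eps)}$ time for integer weights at most $W$. In particular, it can be solved in $2^{o(g)}$ time whenever $nW=2^{o(g)}$. The same bound holds for a shortest closed curve in any prescribed $\Z_2$-homology class, on any surface. We also show that a running time of $2^{o(g)}n^{O(1)}$ would imply $\mathrm{FPT}=\mathrm{W}[1]$, even for unit weights.

The main topological ingredient is that a locally shortest cut graph is crossed only $O(g)$ times by some optimal curve.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many algorithms for graphs on surfaces begin by cutting the surface along a short closed curve of a suitable topological type. On a non-orientable surface, a natural choice is an \emph{orienting} curve: one cut along it makes the surface orientable. Orienting curves are also the only type of non-separating simple closed curves for which length minimization is NP-hard~\cite{BCF}.

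Being orienting is a property of the $\Z_2$-homology class of the curve. A surface of Euler genus $g$ has $2^g$ such classes, and the known algorithms search a covering space with one sheet for each of them. In this paper we show that the exponential dependence on $g$ can be avoided.

\subsection{Previous Works}

Bulavka, Colin de Verdi\`ere, and Fuladi~\cite{BCF} compute a shortest orienting curve on a surface of size $n$ in $2^{O(g)}n\log n$ time; their analysis gives $O(8^gg^4n\log n)$. They build on an algorithm of Chambers, Erickson, Fox, and Nayyeri~\cite{CEFN} for a shortest closed walk in a given $\Z_2$-homology class, which has the same factor $8^g$. Busaryev, Cabello, Chen, Dey, and Wang~\cite[Proposition~5.3]{BCCDW} solve the latter problem in $O(2^gn^2(g+\log n))$ time, and this also yields a shortest orienting curve. We are not aware of an algorithm with a base smaller than two, even for unit weights and $n=g^{O(1)}$.

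The Exponential Time Hypothesis was refuted in 2026~\cite{Ant,Ope}, and so was its counting version~\cite{Ring}. One form of this result is a subexponential algorithm for contracting tensor networks over $\mathbb F_2$ with $O(N)$ wires and degree at most $\lceil N^{9/10}\rceil$ (\cite[Theorem~D.1]{Ope}, quoted in~\cite[Lemma~3.4]{After}). Faster algorithms for Set Cover with small sets and for Hamiltonicity have followed~\cite{CMZ,KKN}. These results do not apply directly to our problem. A curve may have many more than $g$ edges, and describing it as a concatenation of $\Theta(g)$ shortest paths already takes $\Theta(g\log n)$ bits.

\subsection{Our Results}

We use the cross-metric model of~\cite{BCF}, recalled in Section~\ref{S:prelim}.

\begin{theorem}\label{T:orienting}
For every $\eps>0$ there is a constant $c(\eps)$ with the following property. Given a non-orientable cross-metric surface of genus $g$ and size $n$, with weights in $\{1,\ldots,W\}$, a shortest orienting curve can be computed deterministically in $2^{\eps g}(nW)^{c(\eps)}$ time. In particular, it can be computed in $2^{o(g)}$ time if $nW=2^{o(g)}$.
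\end{theorem}

For unit weights, the last statement covers the whole range in which $2^{o(g)}$ time suffices to read the input. For arbitrary weights we obtain an approximation scheme.

\begin{corollary}\label{C:approx}
For arbitrary positive weights and $0<\delta<1$, an orienting curve at most $1+\delta$ times as long as a shortest one can be computed in $2^{\eps g}(n/\delta)^{O(c(\eps))}$ time.
\end{corollary}

One would like the exponent of $n$ to be independent of $\eps$. Our second theorem shows that this is unlikely.

\begin{theorem}\label{T:hard}
Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm computes the length of a shortest orienting curve in $2^{o(g)}n^{O(1)}$ time, even for unit weights. Moreover, if Theorem~\ref{T:orienting} holds with $c(\eps)$ bounded, then there is a constant $c'$ such that, for every fixed $\ell$, cliques of size $\ell$ in $\nu$-vertex graphs can be detected in $O(\nu^{c'})$ time.
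\end{theorem}

\subsection{Techniques and Organization of the Paper}

Section~\ref{S:main} derives Theorem~\ref{T:orienting} from a statement about arbitrary homology classes, whose proof has four steps.

In Section~\ref{S:cut}, we find by local search a cut graph that some optimal curve crosses $O(g)$ times. For comparison, the usual exchange arguments with systems of shortest paths give $O(g^2)$ crossings~\cite{CCELW,CEFN}. The idea of excluding a grid from the overlay of an optimal and a locally optimal solution comes from the work of Klein and Marx on planar Subset TSP~\cite{KM}. In Section~\ref{S:gates}, we use the simplicity of the curve to turn its crossing sequence into a walk in a graph of bounded degree.

Section~\ref{S:csp} solves systems consisting of a constant number of large constraints. This is a variant of the results of~\cite{Ant,Ope,Ring}, and we claim no priority for it. Our constraints exceed the degree bound quoted above, so we give a complete proof, and none of the 2026 preprints is used as a premise. We know~\cite{Ant,Ope} only through the accounts in~\cite{After,CIMY}, and the proof may overlap with theirs. It writes a tensor as a sum of terms, each simple for a different partition of the variables. This idea appears in Hrube\v{s}'s work on Hurwitz's problem~\cite{Hru} and in the recent hyperclique algorithms~\cite{ALPPW,CIMY}.

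Section~\ref{S:proof} encodes our problem as such a system. The difficulty is that the length is computed in the order of the curve, whereas the homology class is checked edge by edge of the cut graph. With $k$ constraints, a direct conversion between the two orders costs $\Theta(g\log k)$ bits, which is more than Section~\ref{S:csp} can afford. We do it with $O(g\log\log k)$ bits, up to a factor logarithmic in the degree.

Theorem~\ref{T:hard} is proved in Section~\ref{S:hard}. As in the lower bound of Marx, Pilipczuk, and Pilipczuk for planar Steiner Tree~\cite{MPP}, logarithmically many binary choices select one of many parallel tracks; the gadgets are different.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{S:prelim}

We write $[m]=\{1,\ldots,m\}$. Logarithms are in base two unless indicated otherwise. Constants in $O(\cdot)$ are absolute, while those in $O_p(\cdot)$ may depend on a parameter $p$.

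\subsection{Cross-Metric Surfaces and Homology}

Surfaces are compact, connected, and without boundary, and \emph{genus} means Euler genus. A \emph{cross-metric surface} $(\surf,G^*)$ is a surface with a cellularly embedded graph $G^*$ whose edges have positive weights. Its \emph{size} $n$ is the total number of vertices, edges, and faces. Curves are in general position with respect to $G^*$. The \emph{length} $|c|$ of a curve $c$ is the total weight of its crossings with $G^*$, and its \emph{multiplicity} is the largest number of times it crosses a single edge. Every curve can be pushed to a walk of the same length in the dual graph $G$.

Homology is taken over $\Z_2$, and a class is given by an even subgraph of $G$.

\begin{lemma}[{\cite[Lemma~4.2 and Section~9]{BCF}}]\label{L:simple}
Every non-zero homology class $h$ contains a simple closed curve of multiplicity at most two, computable in polynomial time. Given any closed curve $c$ in $h$, we can compute in polynomial time such a curve of length at most $|c|$.
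\end{lemma}

Choose a local orientation at each vertex of $G^*$. An edge of $G^*$ is \emph{twisted} if the orientations at its ends disagree along it. The edges dual to the twisted ones form an even subgraph of $G$. Reversing one orientation adds the boundary of a face of $G$ to this subgraph. So its class $h_0$ does not depend on the choices, and a closed curve lies in $h_0$ if and only if the edges it crosses an odd number of times are the twisted edges for some choice of orientations. The following fact is standard; see~\cite[Lemma~2.3 and the proof of Proposition~4.1]{BCF}.

\begin{lemma}\label{L:orienting}
If $\surf$ is non-orientable, then $h_0\ne0$, and a simple closed curve is orienting if and only if its class is $h_0$.
\end{lemma}

\subsection{Cut Graphs and Signatures}

Assume $g\ge2$. A \emph{cut graph} is a subgraph $X$ of $G$, without vertices of degree one, whose complement is an open disk. Its \emph{branch vertices} are those of degree at least three, and they divide $X$ into \emph{branches}. By Euler's formula there are at most $3g$ branches. Cutting $\surf$ along $X$ gives a polygon $D$ with two sides for each branch.

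A graph drawn on $\surf$ is \emph{full} if it is connected and its cycles generate $H_1(\surf;\Z_2)$.

\begin{lemma}\label{L:full}
Every full subgraph of $G$ contains a cut graph, computable in polynomial time.
\end{lemma}
\begin{proof}
Keep a spanning tree of the subgraph and $g$ further edges whose fundamental cycles are independent in homology. No non-empty even subgraph of the result is a boundary, so its complement is connected. The complement has Euler characteristic $(2-g)-(1-g)=1$, so it is a disk. Finally, repeatedly delete vertices of degree one.
\end{proof}

Once $X$ is fixed, curves are also in general position with respect to $X$. The \emph{signature} $\sigma(c)$ of a path or closed curve $c$ is the vector of the parities $\sigma_b(c)$ of its numbers of crossings with the branches $b$.

\begin{lemma}\label{L:signature}
Two closed curves $c,c'$ are homologous if and only if there are bits $z_v$, indexed by the branch vertices, such that $\sigma_b(c)+\sigma_b(c')=z_u+z_v$ for every branch $b$ with ends $u,v$.
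\end{lemma}
\begin{proof}
The intersection form is non-degenerate and $X$ is full. So $c$ and $c'$ are homologous if and only if $\sigma(c)+\sigma(c')$ is orthogonal to the cycle space of $X$, that is, lies in its cut space.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Technical Result}\label{S:main}

The next theorem is proved in Section~\ref{S:proof}.

\begin{theorem}\label{T:main}
Given $\eps>0$, a cross-metric surface, orientable or not, of genus $g$ and size $n$ with weights in $[W]$, and a non-zero homology class $h$, we can compute a shortest closed curve in $h$ deterministically in $2^{\eps g}(nW)^{c(\eps)}$ time. The curve returned is simple, of multiplicity at most two.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:orienting}, assuming Theorem~\ref{T:main}]
Take $h=h_0$ and apply Lemma~\ref{L:orienting}. For the last statement, run the algorithm in parallel for $\eps=1,1/2,\ldots,1/g$, and stop as soon as one run ends.
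\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:approx}]
Let $C$ be a shortest orienting curve of multiplicity at most two. Guess the largest weight $w^*$ that it crosses, and put $\theta=\delta w^*/(2n)$. Replace each weight $w\le w^*$ by $\lceil w/\theta\rceil$, and each larger weight by $2n\lceil w^*/\theta\rceil+1$. The new weights are $O(n^2/\delta)$. An optimal curve for them avoids the larger weights, so its original length is at most $|C|+2n\theta\le(1+\delta)|C|$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computing a Cut Graph with Few Crossings}\label{S:cut}

\begin{proposition}\label{P:cut}
There is an absolute constant $A$ with the following property. For $g\ge2$, we can compute in $(nW)^{O(1)}$ time a cut graph $X$ such that every non-zero homology class contains a shortest closed curve that is simple and crosses $X$ at most $Ag$ times.
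\end{proposition}

Finding a shortest cut graph is NP-hard~\cite{EH}, but local optimality suffices here. A \emph{chord} is a path that meets $X$ exactly at its endpoints. We call $X$ \emph{taut} if the following holds: whenever a full graph is obtained from $X$ by deleting at most two disjoint open arcs, each inside a branch, and adding at most four chords, the total length of the chords is at least that of the arcs.

\begin{lemma}\label{L:taut}
A taut cut graph can be computed in $(nW)^{O(1)}$ time.
\end{lemma}
\begin{proof}
Start from any cut graph $X$. Let $G_D$ be the graph in $D$ obtained by cutting $G$ along $X$, and fix a shortest path in $G_D$ between every two vertices. A \emph{move} deletes from $X$ the edges of at most two subpaths of branches, and then adds the images in $G$ of at most four of the fixed paths. If some move gives a graph with a full component lighter than $X$, replace $X$ by a cut graph in that component (Lemma~\ref{L:full}) and repeat. There are $n^{O(1)}$ moves, and at most $nW$ improvements.

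Suppose that the final $X$ is not taut, and let $Y$ be a full graph witnessing this. Push $Y$ onto $G$. Each chord becomes a walk in $G_D$. Since $D$ is a disk, this walk is homotopic to the fixed shortest path with the same ends. Thus $Y$ is mapped, by a map homotopic to its inclusion, into the result of a move whose weight is less than that of $X$. The component containing the image is full, so the search would not have stopped.
\end{proof}

Fix a taut $X$ and a class $h\neq0$. Among the shortest closed curves in $h$, let $C$ be one that minimizes the number $M$ of crossings with $X$. We have $M\ge1$ because $h\ne0$. We may take $C$ to be simple: at a self-intersection, one of the two smoothings keeps the curve connected, and it changes neither the class, nor the length, nor $M$. The \emph{crossings} of $C$ with $X$ divide $C$ into $M$ chords.

\begin{lemma}\label{L:bigon}
Let $\alpha$ be an arc of $C$ made of at most four chords, and let $\beta$ be an arc inside a branch, with the same two distinct endpoints. Then $\alpha+\beta$ is not null-homologous.
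\end{lemma}
\begin{proof}
Suppose it is. Replacing $\beta$ by $\alpha$ in $X$ gives a full graph, because any walk through $\beta$ can be rerouted through $\alpha$ without changing its class. Hence $|\beta|\le|\alpha|$.

Now extend $\alpha$ slightly at both ends, remove it from $C$, and join the two loose ends by a path running alongside $\beta$. This removes at least two crossings with $X$ and adds at most one. The new curve lies in $h$ and is no longer than $C$, a contradiction.
\end{proof}

A \emph{grid} is a map $\varphi\colon[-1,1]^2\to\surf$ that is a local homeomorphism, sends the nine lattice points to distinct crossings, sends the horizontal unit edges to chords of $C$, and sends the vertical unit edges to arcs between consecutive crossings on a branch.

\begin{lemma}\label{L:grid}
There is no grid.
\end{lemma}
\begin{proof}
The three rows of a grid are disjoint arcs of $C$, and its three columns are disjoint arcs of $X$. Delete the interiors of the left and right columns from $X$, and add the top and bottom rows, which consist of four chords. Each deleted column is homotopic, with fixed ends, to a path through the added rows and the middle column. So the result is full, and tautness gives
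\[
|\text{left}|+|\text{right}|\le|\text{top}|+|\text{bottom}|.
\]

Now make the opposite exchange in $C$. Remove the top and bottom rows, slightly extended, and add copies of the left and right columns, pushed slightly outwards. This adds a contractible loop modulo two, so we obtain a graph with even degrees that represents $h$. The graph is connected: both remaining arcs of $C$ end on the new columns, and the middle row joins these two columns. An Euler tour of it is a closed curve in $h$, no longer than $C$, with six fewer crossings. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:cut}]
By Lemma~\ref{L:taut}, it remains to prove that $M=O(g)$.

\emph{Most regions are squares.} The chords of $C$ divide $D$ into regions, whose adjacency graph is a tree. A \emph{square} is a region bounded by exactly two chords and containing no corner of $D$. There are at most $6g$ corners, and by Lemma~\ref{L:bigon} each leaf of the tree contains one. Hence the regions of degree at least three have total degree at most $18g$, and the other non-square regions have total degree at most $12g$. Call a crossing \emph{singular} if it is incident with a non-square region. There are at most $60g$ singular crossings.

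Call two crossings adjacent if they are consecutive on $C$ or on a branch. Each crossing has at most four neighbors. Suppose that $M>60\cdot5^{14}g$. Then some crossing $v$ has no singular crossing within distance $14$.

Give each square the metric of a Euclidean unit square. This metric is flat around every non-singular crossing. A straight path from $v$ with horizontal and vertical extent less than $6$ meets only squares whose vertices are within distance $14$ of $v$. So the exponential map at $v$ is a local isometry
\[
\varphi\colon\Omega=(-6,6)^2\to\surf ,
\]
which sends lattice points to crossings, horizontal lattice lines into $C$, and vertical lattice lines into the interiors of branches. By Lemma~\ref{L:grid}, we have $\varphi(a)=\varphi(a')$ for two distinct lattice points $a,a'\in[-1,1]^2$.

\emph{An identification contradicts Lemma~\ref{L:bigon}.} There is an isometry $\gamma(x,y)=(\pm x+i,\pm y+j)$, with integers $|i|,|j|\le2$, such that $\gamma(a)=a'$ and $\varphi\circ\gamma=\varphi$ near $a$. This equality extends to the convex set $\Omega\cap\gamma^{-1}(\Omega)$. If $\gamma^2$ were the identity, then $\gamma$ would fix the midpoint of $a$ and $a'$, and $\varphi$ would not be locally injective there. So $\gamma^2$ is the translation by a non-zero integer vector $(u,w)$, with $|u|,|w|\le4$.

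The segments $[a,\gamma(a)]$ and $[\gamma(a),\gamma^2(a)]$ are sent to the same loop. Since $\Omega$ is simply connected, every path in $\Omega$ from $a$ to $\gamma^2(a)$ is therefore sent to a loop that is null-homologous over $\Z_2$. Take the path that first moves horizontally by $u$ and then vertically by $w$, and let $\alpha$ and $\beta$ be the images of its two parts.

If $u\ne0$, then $\alpha$ is an arc of $C$ made of at most four chords, and its endpoints are distinct because $M>4$. If $w\ne0$, then $\beta$ is a locally injective path inside a branch, and hence an arc with distinct endpoints. Since $\alpha$ and $\beta$ form a loop, both $u$ and $w$ are non-zero. This contradicts Lemma~\ref{L:bigon}. So we can take $A=60\cdot5^{14}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Guessing a Transition Graph}\label{S:gates}

After crossing one branch, a curve may next cross any other. We now reduce the number of choices to a constant.

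A \emph{scheme} consists of an abstract subdivision of each branch into one or more edges, called \emph{gates}, and of a graph $\Gamma$ whose vertices are the gates, with a loop at every vertex. It \emph{carries} a closed curve if the sequence of branches crossed by the curve is obtained from a walk in $\Gamma$ by replacing each gate by its branch.

\begin{lemma}\label{L:gates}
For every integer $p\ge2$, we can list in $2^{O(g\log p/p)}n^{O(1)}$ time a family of schemes, each with $O(g)$ gates and with at most $\Delta=4p^3$ neighbors per gate, such that every simple closed curve crossing $X$ at most $Ag$ times is carried by one of them.
\end{lemma}
\begin{proof}
Consider such a curve, and let $m_b$ be its number of crossings with the branch $b$. Divide $b$ into $1+\lfloor m_b/p\rfloor$ gates, each crossed at most $p$ times. The numbers $\lfloor m_b/p\rfloor$ sum to at most $Ag/p$, so there are $2^{O(g\log p/p)}$ possibilities for them.

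The boundary of $D$ consists of two copies of each gate. Group these copies, in a fixed way, into $O(1+g/p)$ intervals of at most $p$ consecutive copies. \emph{Link} two intervals if a chord of the curve joins them. Each interval has at most $p^2$ links. As the curve is simple, the links form a subgraph of a triangulation of a convex polygon whose vertices are the intervals. There are $2^{O(1+g/p)}$ such graphs, and we list those of degree at most $p^2$.

Make two gates adjacent in $\Gamma$ if they have copies in the same interval or in linked intervals. Each gate has at most $2(p^2+1)p\le\Delta$ neighbors, and the scheme carries the curve.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solving Systems with Few Constraints}\label{S:csp}

\begin{proposition}\label{P:csp}
Let $r\ge2$ be an integer, $p=2^r$, and $k=p^{p^r}$. Given the truth tables of $k$ constraints, each on at most $d\ge2$ Boolean variables, we can deterministically find an assignment satisfying all of them, or report that there is none, in time
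\[
2^{O(kd\log p/p)}\,d^{O_p(1)}.
\]
\end{proposition}

What matters later is that the saving $p/\log p$ in the exponent is much larger than $\log\log k=O(\log^2p)$.

We work in exterior algebras over $\mathbb Q$. Elements of even degree are central, so $\exp(P+Q)=\exp(P)\exp(Q)$ if $P$ and $Q$ have degree two. If $x$ and $y$ have degree one, then $\exp(xy)=1+xy$.

A \emph{$(K,m)$-network} has nodes $1,\ldots,K$ and $N=K^2m$ \emph{wires} $e=(a,b,i)\in[K]^2\times[m]$. Such a wire has two generators: $x_e$, which belongs to node $a$, and $y_e$, which belongs to node $b$. Each node $a$ holds an explicitly given element $f_a$ of the algebra on its $2N/K$ generators, and each $f_a$ is purely even or purely odd. Write $[F]$ for the coefficient of $\prod_e x_ey_e$ in $F$. The \emph{value} of the network is
\[
\Bigl[\,f_1\cdots f_K\,\exp\Bigl(\sum_e x_ey_e\Bigr)\Bigr].
\]

\begin{lemma}\label{L:halve}
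Let $m$ be even. The value of a $(K^p,m)$-network with $N$ wires is a linear combination of the values of at most $p(3p^2)^{N/p}$ networks, each with $K$ nodes and $N/2$ wires. Each of these networks, with its coefficient, can be computed with $2^{O(N/K)}N^{O_p(1)}$ arithmetic operations.
\end{lemma}
\begin{proof}
Identify the nodes with $[K]^p$, and fix an involution $i\mapsto\bar\imath$ of $[m]$ without fixed points. For $t\in[p]$, let $\pi_t(a,b,i)=(a',b',\bar\imath)$, where $(a',b')$ is obtained from $(a,b)$ by exchanging $a_u$ and $b_u$ for every $u\ne t$. Then $\pi_t$ is an involution of the wires without fixed points.

Divide the nodes, with their generators, into $K$ \emph{$t$-blocks} according to their $t$th coordinate. By construction:
\begin{enumerate}
\item[(a)] $x_e$ and $x_{\pi_t(e)}$ lie in the same $t$-block, and so do $y_e$ and $y_{\pi_t(e)}$;
\item[(b)] for $u\ne t$, the generators $x_e$ and $y_{\pi_u(e)}$ lie in the same $t$-block.
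\end{enumerate}
Let $F$ be the product of the $f_a$, and put
\[
Q=\sum_{u=1}^p\frac1u\sum_e x_ey_{\pi_u(e)},\qquad
Z(s)=\Bigl[F\exp\Bigl(\sum_ex_ey_e+sQ\Bigr)\Bigr].
\]
We want $Z(0)$. Since $Q^{N+1}=0$, the polynomial $Z$ has degree at most $N$. By Hermite interpolation, $Z(0)$ is a linear combination of the Taylor coefficients of $Z$ of orders $0,\ldots,\lfloor N/p\rfloor$ at the points $1,\ldots,p$. The coefficient of order $j$ at the point $t$ is
\[
\Bigl[F\cdot\frac{Q^j}{j!}\cdot\exp\Bigl(\sum_ex_ey_e+tQ\Bigr)\Bigr].
\]
Expand $Q^j/j!$ as the sum of all products of $j$ of the $pN$ terms of $Q$. Over all $t$ and $j$, this gives at most $p\sum_{j\le N/p}\binom{pN}{j}\le p(3p^2)^{N/p}$ expressions, in each of which $Q^j/j!$ is replaced by a scalar times a monomial. We turn each of them into a network whose nodes are the $t$-blocks.

By (b),
\[
\sum_ex_ey_e+tQ=\sum_{\{e,e'\}}(x_e+x_{e'})(y_e+y_{e'})+\sum_{c=1}^KR_c ,
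\]
where $\{e,e'\}$ ranges over the $N/2$ orbits of $\pi_t$, and $R_c$ has degree two and involves only the $t$-block $c$. Let $F_c$ be the product of $\exp(R_c)$, the elements $f_a$ of block $c$, and the generators of the monomial that lie in block $c$. All these factors are purely even or purely odd, so regrouping them by blocks only introduces a known global sign.

For each orbit $\{e,e'\}$, take $x_e+x_{e'}$ and $y_e+y_{e'}$ as generators in place of $x_e$ and $y_e$. By (a), this substitution acts within each block. It has determinant one, so it preserves $[\,\cdot\,]$. The generators $x_{e'},y_{e'}$ now occur only in the elements $F_c$. Write $F_c$ as $F'_c$ times the product of all such generators of block $c$, plus terms that miss one of them. The latter terms contribute nothing. Up to a known scalar, our expression is thus the value of the network $(F'_1,\ldots,F'_K)$, whose wires are the orbits. It has exactly $K^{2p-2}m/2$ wires for each ordered pair of nodes.

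Apart from the interpolation, all computations take place within single blocks, and each block has $2N/K$ generators. This gives the bound on the number of operations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:csp}]
It suffices to count the satisfying assignments, since we can then fix the variables one at a time.

\emph{From constraints to networks.} Classify the variables by the set of constraints containing them, and distribute each of the at most $2^k$ classes evenly among $k$ \emph{homes}. Each constraint then has at most $d/k+2^k$ variables in each home. Let $m$ be the least even integer that is at least this number, so that $N=k^2m=kd+O_p(1)$.

Let the wire $(a,b,i)$ carry the $i$th variable of constraint $a$ with home $b$, if there is one. Let $U$ and $I$ be sets of wires leaving and entering $a$, viewed as the wires with value one. Put $T_a(U,I)=1$ if $U$ satisfies constraint $a$, the entering wires that carry the same variable agree, and the unused wires have value zero. Put $T_a(U,I)=0$ otherwise. The number of solutions is $\sum_S\prod_aT_a(U_a,I_a)$, where $S$ ranges over the sets of wires, and $U_a,I_a$ consist of the wires of $S$ leaving and entering $a$.

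Split this sum according to the numbers $n_{ab}$ of wires of $S$ from $a$ to $b$. This gives $(m+1)^{k^2}$ parts. For each part, let
\[
f_a=\sum_{U,I}T_a(U,I)\prod_{e\in U}x_e\prod_{e\in I}y_e ,
\]
where $U$ and $I$ respect the numbers $n_{ab}$ and the products are in lexicographic order. Each $f_a$ is homogeneous.

A choice of one monomial from each $f_a$ contributes to the value of this network exactly when it uses $x_e$ and $y_e$ for the same set $S$ of wires. Its sign is that of the permutation sorting it into $\prod_{e\in S}x_ey_e$. Before sorting, the generators form two increasing runs of length $n_{ab}$ for each pair $(a,b)$, and these runs come in a fixed order. So the sign depends only on the numbers $n_{ab}$. The part of the sum is therefore the absolute value of the value of the network.

\emph{Evaluating a network.} Apply Lemma~\ref{L:halve} recursively $r$ times. After $i$ rounds the networks have $p^{p^{r-i}}\ge p$ nodes and $N/2^i$ wires, with an even number of wires for each ordered pair of nodes. The recursion has at most $p^r(3p^2)^{2N/p}$ leaves. Each network in it is built with $2^{O(N/p)}N^{O_p(1)}$ operations. A leaf has only $2N/p$ generators, so it can be evaluated directly within the same bound.

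In each round, a new coefficient is a sum of $2^{O_p(N)}$ products, each of $O_p(1)$ old coefficients and $O(N)$ ratios of numbers in $[p]$. The interpolation coefficients also have polynomial size. So all numbers have $N^{O_p(1)}$ bits.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Let $p$ be a large power of two, depending only on $\eps$. Let $k$ be as in Proposition~\ref{P:csp}, and put
\[
\kappa=k/2,\qquad \Delta=4p^3,\qquad J=\lceil\log_3\log k\rceil=O(\log^2p),\qquad \mu=(A+2)g/\kappa .
\]
We may assume that $g$ is larger than any given function of $p$, since otherwise the algorithm of~\cite[Proposition~5.3]{BCCDW} runs in polynomial time.

Compute the cut graph $X$ of Proposition~\ref{P:cut} and some closed curve $c_0$ in $h$. Let $G^+$ be the dual graph of the overlay of $G^*$ and $X$, where crossing $X$ costs nothing. It has size $O(n)$, and each of its walks has a length and a signature.

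For all vertices $s,s'$ of $G^+$ and every signature, we compute a shortest walk from $s$ to $s'$ with that signature among those that cross $X$ at most $\mu$ times, if there is one. For this we run Dijkstra's algorithm on triples consisting of a vertex, a signature, and a number of crossings. Only signatures with at most $\mu$ ones occur, so this takes $2^{O(g\log k/k)}n^{O(1)}$ time.

\subsection{The System of Constraints}

We try every scheme of Lemma~\ref{L:gates}, all vertices $s_1,\ldots,s_\kappa$ of $G^+$, and all integers $L_1,\ldots,L_\kappa$ between $0$ and $2nW$. Put $s_{\kappa+1}=s_1$.

Let $V=O(g)$ be the number of gates. For $0\le j\le J$, let $U_j$ be the set of walks in $\Gamma$ consisting of $3^j$ gates. Thus $U_0$ is the set of gates, and $|U_j|\le V\Delta^{3^j}$. For such a walk $\omega$, the vector $\sigma(\omega)$ records the parity of the number of its gates in each branch.

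We use three kinds of Boolean variables:
\begin{itemize}
\item $y_\omega$ for $\omega\in U_j$, said to be of \emph{level} $j$;
\item $y^i_\omega$ for $i\in[\kappa]$ and $\omega\in U_J$;
\item $z_v$ for every endpoint $v$ of a gate.
\end{itemize}
Let $t(\omega,\omega')$ be the number of the three thirds of $\omega'$ that are equal to $\omega$. Put $h_e=\sigma_b(c_0)$ if $e$ is the first gate of the branch $b$, and $h_e=0$ for all other gates. We impose the following \emph{equations} over $\Z_2$:
\begin{align}
y_\omega&=\sum_{i=1}^\kappa y^i_\omega &&\text{for }\omega\in U_J,\label{E:top}\\
y_\omega&=\sum_{\omega'\in U_{j+1}}t(\omega,\omega')\,y_{\omega'}&&\text{for }\omega\in U_j,\ j<J,\label{E:mid}\\
y_e&=h_e+z_u+z_v&&\text{for every gate $e$ with ends $u,v$}.\label{E:bottom}
\end{align}
Each equation has $O_p(1)$ variables. For each $i\in[\kappa]$ we also impose an \emph{arc constraint} on the variables $y^i_\omega$: the precomputed walk from $s_i$ to $s_{i+1}$ with signature $\sum_\omega y^i_\omega\sigma(\omega)$ exists and has length at most $L_i$.

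\begin{lemma}\label{L:sound}
Every solution yields a closed curve in $h$ of length at most $\sum_iL_i$.
\end{lemma}
\begin{proof}
Concatenate the $\kappa$ walks. By~\eqref{E:top} and~\eqref{E:mid}, the resulting closed curve $c$ has signature $\sum_{\omega\in U_J}y_\omega\sigma(\omega)=\sum_{e\in U_0}y_e\sigma(e)$. Summing~\eqref{E:bottom} over the gates of a branch $b$ with ends $u,v$ gives $\sigma_b(c)=\sigma_b(c_0)+z_u+z_v$. Now apply Lemma~\ref{L:signature}.
\end{proof}

\begin{lemma}\label{L:complete}
For some choice of the scheme and of the $s_i$ and $L_i$, the sum $\sum_iL_i$ is the optimal length, and there is a solution with at most $(A+1)g/3^j$ ones at each level $j$, and at most $\mu/3^J$ ones among the variables $y^i_\omega$ for each $i$.
\end{lemma}
\begin{proof}
Let $C$ be the curve given by Proposition~\ref{P:cut}. By Lemma~\ref{L:simple}, $|C|\le2nW$. Take a scheme carrying $C$, with the corresponding walk in $\Gamma$.

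Near its last crossing, make $C$ cross $X$ back and forth, at no cost, until the number of crossings is a multiple of the odd number $3^J$. This repeats the last gate of the walk. As $g$ is large, there are now at most $(A+1)g$ crossings.

Cut the walk into pieces of $3^J$ gates, and divide these pieces as evenly as possible into $\kappa$ consecutive groups. Accordingly, cut $C$ into $\kappa$ arcs, each with at most $\mu$ crossings. Their endpoints and lengths define the $s_i$ and $L_i$.

Let $y^i_\omega$ be the parity of the number of pieces equal to $\omega$ in group $i$. For $\omega\in U_j$, let $y_\omega$ be the parity of the number of occurrences of $\omega$ when the whole walk is cut into pieces of $3^j$ gates. Then the arc constraints, the equations~\eqref{E:top} and~\eqref{E:mid}, and the bounds on the numbers of ones hold. Lemma~\ref{L:signature} provides the $z_v$ at the branch vertices, and these extend along each branch to a solution of~\eqref{E:bottom}.
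\end{proof}

\subsection{Compressing the System}

The system has too many variables, but we can exploit the sparsity of the solution in Lemma~\ref{L:complete}.

\begin{lemma}\label{L:compress}
There is $d=O(Jg\log\Delta/k)$ such that each of the systems above can be transformed, in $2^dn^{O_p(1)}$ time, into $g^{O_p(1)}$ systems of $k$ constraints, each constraint on at most $d$ variables. Every solution of a new system decodes to a solution of the original one. For the choice in Lemma~\ref{L:complete}, at least one new system has a solution.
\end{lemma}
\begin{proof}
Give each variable a \emph{price}: $3^j\log\Delta$ at level $j$, $3^J\log\Delta+\log k$ for $y^i_\omega$, and $0$ for $z_v$. For the analysis, fix the solution of Lemma~\ref{L:complete}. A variable with price $\rho$ and value $\xi\in\{0,1\}$ has \emph{charge} $\rho\xi+2^{1-\rho}$. Consider $a$ variables of price $\rho$, of which $b$ are ones. Since $\binom ab2^{-\rho b}\le(1+2^{-\rho})^a$, we have
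\begin{equation}\label{E:charge}
\log\binom ab\le\rho b+2^{1-\rho}a ,
\end{equation}
and the right-hand side is their total charge.

The total charge of a level is at most $(A+1)g\log\Delta+2V=O(g\log\Delta)$. Since $\log k\le3^J$, the variables of an arc constraint have total charge at most $\mu(\log\Delta+1)+2V/k=O(g\log\Delta/k)$.

Define the charge of an equation as the total charge of its variables; it is $O_p(1)$. Each $y$-variable occurs in at most four equations, and the $z$-variables have at most $2V$ occurrences altogether. So the equations have total charge $O(Jg\log\Delta)$. List them in a fixed order. This list can be cut into $\kappa$ intervals, each of charge $O(Jg\log\Delta/k)+O_p(1)$. Treat each interval as a single constraint. With the arc constraints, we now have $k$ constraints.

Put two variables in the same class if they have the same price and occur in the same subset of these $k$ constraints. There are $O_p(1)$ classes. The algorithm tries all positions of the cuts in the list and all numbers of ones in the classes, which gives $g^{O_p(1)}$ possibilities. A class of $a$ variables with $b$ ones is then replaced by $\lceil\log\binom ab\rceil$ new variables, which encode the lexicographic rank of the set of ones. Each constraint decodes the classes it involves, and rejects ranks that are out of range.

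For the possibility corresponding to our fixed solution, \eqref{E:charge} shows that each constraint has $O(Jg\log\Delta/k)+O_p(1)$ new variables. As $g$ is large, this is at most a suitable $d=O(Jg\log\Delta/k)$. We discard the possibilities that exceed $d$, and compute the truth tables of the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Solve all the systems of Lemma~\ref{L:compress} with Proposition~\ref{P:csp}, and keep a solvable one that minimizes $\sum_iL_i$. By Lemmas~\ref{L:sound}--\ref{L:compress}, it yields a shortest closed curve in $h$. Lemma~\ref{L:simple} makes this curve simple and of multiplicity at most two.

There are $2^{O(g\log p/p)}(nW)^{O_p(1)}$ systems. We have $kd=O(Jg\log\Delta)=O(g\log^3p)$, so each is solved in $2^{O(g\log^4p/p)}g^{O_p(1)}$ time. The total running time, including the precomputation, is
\[
2^{O(g\log^4p/p)}\,(nW)^{O_p(1)} .
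\]
The constant in the first exponent is absolute, so the theorem follows by taking $p$ large enough.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Hardness for Surfaces of Logarithmic Genus}\label{S:hard}

Theorem~\ref{T:hard} follows from the next reduction.

\begin{proposition}\label{P:hard}
Given a graph with $\nu$ vertices and an integer $2\le\ell\le\nu$, we can build in $\nu^{O(1)}$ time a non-orientable cross-metric surface with unit weights and genus $O(\ell^2\log\nu)$, together with a length bound, such that an orienting curve within this bound exists if and only if the graph has a clique of size $\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:hard}, assuming Proposition~\ref{P:hard}]
Let $g\le a\ell^2\log\nu$, where $a$ is a constant. For $\eps=1/(a\ell^2)$ we have $2^{\eps g}\le\nu$, which gives the second statement. For the first, read $o(g)$ in the usual effective sense, as $g/s(g)$ with $s$ computable, non-decreasing, and unbounded. Either $s(g)\ge a\ell^2$, and then $2^{g/s(g)}\le\nu$, or $g$ is bounded by a function of $\ell$. So the W[1]-complete clique problem would be fixed-parameter tractable.
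\end{proof}

\subsection{From Bits to Positions}

A matrix $E$ is \emph{Monge} if $E(j,j')+E(j+1,j'+1)\le E(j,j'+1)+E(j+1,j')$ for all $j,j'$. This property is preserved by transposition, and by reversing the order of both the rows and the columns.

In this section let $d=\lceil\log\nu\rceil$ and $R=5^{d+1}$. Name the vertices of the input graph by distinct vectors $b\in\{\pm1\}^d$, and put $\val(b)=\sum_{r=1}^d4\cdot5^rb_r$. This map is injective, and $|\val(b)|<R$. A \emph{position} is an integer in $[-R,R]$. We set $\sgn(0)=1$ and $H_r=9R\cdot10^{d-r}$.

A \emph{chain} of type $\tau\in\{\pm1\}$ has $2d$ steps. For each $r\in[d]$, two of them have the following parameters.
\[
\begin{array}{c|ccc}
\text{step } i&\text{shift }\theta_i&\text{stiffness }\eta_i&\text{sign $s_i$ prescribed by $b$}\\\hline
2r-1&5^r&(3-\tau)H_r&\tau b_r\\
2r&(4-\tau)5^r&H_r&b_r
\end{array}
\]
The cost of a sequence of positions $0=j_0,j_1,\ldots,j_{2d}$ is $\sum_iE_i(j_{i-1},j_i)$, where
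\[
E_i(j,j')=\eta_i\bigl(|j'-j-\sgn(j')\theta_i|-\sgn(j')\,j\bigr).
\]
These matrices do not depend on $b$, and they are Monge. Indeed, as $j'$ increases, $E_i(j+1,j')-E_i(j,j')$ can only drop from $2\eta_i$ to $0$ over the negative $j'$, and from $0$ to $-2\eta_i$ over the others. The sequence \emph{follows} $b$ if $\sgn(j_i)=s_i$ for all $i\ge1$.

\begin{lemma}\label{L:chain}
There is a function $\Phi$ such that, in a chain of type $\tau$, every sequence following $b$ costs at least
\[
\tau\Phi(b)+4R\,|j_{2d}-\val(b)| .
\]
Moreover, some sequence following $b$ ends at $\val(b)$ and costs exactly $\tau\Phi(b)$.
\end{lemma}
\begin{proof}
Let $j^*_i=\sum_{l\le i}s_l\theta_l$. For both types, $j^*_{2r}=\sum_{l\le r}4\cdot5^lb_l$. It follows that $|j^*_{i-1}|<\theta_i$ and $|j^*_i|<R$ for all $i$. So this sequence follows $b$ and ends at $\val(b)$. Writing $j=j^*_{2r-2}$, its steps $2r-1$ and $2r$ together cost
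\[
-(3-\tau)H_r\,\tau b_rj-H_rb_r(j+\tau b_r5^r)=-\tau H_r(3b_rj+5^r).
\]
The sum over $r$ has the form $\tau\Phi(b)$.

For any sequence following $b$, put $e_i=j_i-j_{i-1}-s_i\theta_i$. Its cost minus $\tau\Phi(b)$ is
\[
\sum_i\eta_i|e_i|-\sum_is_i\eta_i\sum_{l<i}e_l\ \ge\ \sum_l\Bigl(\eta_l-\sum_{i>l}\eta_i\Bigr)|e_l| .
\]
The stiffnesses after step $2r$ sum to at most $5H_r/9$. So for $l\in\{2r-1,2r\}$ the coefficient of $|e_l|$ is at least $4H_r/9\ge4R$. Finally, $\sum_le_l=j_{2d}-\val(b)$.
\end{proof}

Let $\chi(j,j')=0$ if $j$ and $j'$ are the values of two adjacent vertices, and $\chi(j,j')=1$ otherwise. For each pair $\alpha<\beta$ in $[\ell]$ and each type $\tau$, form a \emph{strand}, which is the following sequence of matrices:
\begin{enumerate}
\item a chain of type $\tau$, associated with $\alpha$;
\item the matrix $-2\tau jj'+\chi(j,j')$;
\item a chain of type $\tau$, associated with $\beta$, with its matrices transposed and in reverse order.
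\end{enumerate}
If $\tau=-1$, we list the positions of the second chain in decreasing order. All matrices of a strand are then Monge. The first has one row and the last has one column.

Call a choice of positions in all the strands \emph{consistent} if there are $b^1,\ldots,b^\ell\in\{\pm1\}^d$ such that every chain associated with $\alpha$ follows $b^\alpha$.

\begin{lemma}\label{L:clique}
There is a consistent choice of total cost at most $0$ if and only if the graph has a clique of size $\ell$.
\end{lemma}
\begin{proof}
Consider a consistent choice and a strand for $\alpha<\beta$. Put $x=\val(b^\alpha)$ and $x'=\val(b^\beta)$, and let $j,j'$ be the last positions of the two chains. Since $|jj'-xx'|\le R(|j-x|+|j'-x'|)$, Lemma~\ref{L:chain} shows that the strand costs at least
\[
\tau\bigl(\Phi(b^\alpha)+\Phi(b^\beta)-2xx'\bigr)+2R\bigl(|j-x|+|j'-x'|\bigr)+\chi(j,j').
\]
This bound can be attained with $j=x$ and $j'=x'$. The first term cancels between the two types. So cost at most $0$ is possible exactly when $\chi(x,x')=0$ for all pairs.
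\end{proof}

\subsection{Building the Surface}

\begin{proof}[Proof of Proposition~\ref{P:hard}]
\emph{A planar graph.} Number the rows and columns of a Monge matrix $E$ from $1$. Build a directed grid on the pairs $(i,j)$, with arcs $(i,j)\to(i,j+1)$ of weight $E(i,j+1)-E(i,j)$ and arcs $(i,j)\to(i-1,j)$ of weight $0$. Input $i$ is an arc of weight $E(i,1)$ entering $(i,1)$, and output $j$ leaves from $(1,j)$. By the Monge property, arcs of the first kind do not get cheaper as $i$ decreases. So the cheapest directed path from input $i$ to output $j$ has weight $E(i,j)$. After turning the grid by $45$ degrees, all arcs go from left to right, and the inputs and the outputs appear in order from bottom to top.

Concatenate these grids for all matrices of all strands, cyclically around an annulus on the sphere, so that the outputs of each grid are the input arcs of the next. This gives a plane graph $G$ with an \emph{inner} and an \emph{outer} face. Each position variable $j_i$, $i\ge1$, of a chain corresponds to $2R+1$ parallel arcs. Call the face between the arcs $-1$ and $0$ its \emph{post}. The side on which a directed cycle passes the post determines $\sgn(j_i)$.

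Subdivide every arc, and then subdivide further along the radial segments through all vertices. The edges now form $L$ cyclically ordered layers. Each layer is the set of edges crossed by a segment from the inner face to the outer face. Let $\Lambda$ be one more than the sum of the absolute values of all weights. Add $\Lambda$ to every weight and forget the directions. The length bound is $L\Lambda$.

\emph{Ties.} A \emph{spin assignment} gives a sign to each face of $G$. A \emph{tie} between two faces demands that their spins be equal, or that they be opposite. Tie the inner and outer faces to have opposite spins. For each $\alpha$ and $r$, join by a path of ties all posts whose prescribed sign depends on $b^\alpha_r$. Choose these ties so that, when the spins indicate the two sides of a directed cycle, they hold exactly if the signs at these posts are those prescribed by a single value of $b^\alpha_r$. There are $O(\ell^2d)$ ties.

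Orient all vertices of the dual graph $G^*$ as on the sphere. Add each tie to its embedding as an edge of weight $L\Lambda+1$, twisted if and only if the tie demands opposite spins. Each post has at most two ties, so thanks to the subdivision we can insert all ends of ties in distinct faces of $G^*$. Each insertion then merges two faces and raises the genus by two.

The resulting surface has genus $O(\ell^2d)$. It is non-orientable because of the tie between the inner and outer faces. Every closed walk of the plane graph $G$ is still a closed walk, since vertices of $G$ have only been identified.

Choices of local orientations now correspond to spin assignments. An original edge is twisted exactly when it separates opposite spins, and a tie is twisted exactly when it is violated.

\emph{Correctness.} If there is a clique, Lemma~\ref{L:clique} gives a directed cycle of length $L\Lambda$ with consistent positions. Assign spins according to its two sides. The twisted edges are then exactly those dual to the cycle. So the cycle lies in $h_0$, and Lemmas~\ref{L:simple} and~\ref{L:orienting} give an orienting curve of length at most $L\Lambda$.

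Conversely, an orienting curve of length at most $L\Lambda$ gives a spin assignment whose twisted edges have total weight at most $L\Lambda$. No tie is violated. So the twisted edges are dual to an even subgraph of the plane graph $G$ with an odd number of edges in each layer. By the choice of $\Lambda$, it has exactly one edge in each layer, and so it is a directed cycle. Its positions are consistent, and their total cost is at most $0$. Lemma~\ref{L:clique} gives a clique.

All sizes and weights are $(\ell2^d)^{O(1)}=\nu^{O(1)}$. Subdividing the edges of the primal graph gives unit weights.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}

Three limitations deserve mention.
\begin{itemize}
\item The exact algorithm is pseudo-polynomial in the weights. They enter in the local search of Lemma~\ref{L:taut} and in the enumeration of the lengths $L_i$. We do not know whether $W$ can be replaced by $\log W$; for arbitrary weights we only obtain Corollary~\ref{C:approx}.
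\item Our exponent $c(\eps)$ is very large, and for small genus the near-linear algorithm of~\cite{BCF} remains faster. Theorem~\ref{T:hard} gives evidence that $c(\eps)$ must be unbounded, but does not determine its growth.
\item We treat a single homology class. The algorithm of~\cite[Theorem~3.1]{BCF} also handles conditions in a quotient of the homology group, in time exponential only in the dimension of the quotient. Our arguments do not give a bound subexponential in that dimension.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{After}
After ETH: Subexponential parameterized algorithms for undirected paths and cycles. arXiv:2612.13406, 2026.

\bibitem{ALPPW}
J.~Alman, B.~Li, N.~Pant, K.~Pratt, and R.~Williams. Finding hypercliques faster than brute force. arXiv:2611.05082, 2026.

\bibitem{Ant}
Anthropic. Manuscript disproving the Exponential Time Hypothesis, 2026. Cited after~\cite{CIMY}.

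\bibitem{BCF}
D.~Bulavka, \'E.~Colin de Verdi\`ere, and N.~Fuladi. Computing shortest closed curves on non-orientable surfaces. arXiv:2403.11749, 2024.

\bibitem{BCCDW}
O.~Busaryev, S.~Cabello, C.~Chen, T.~K. Dey, and Y.~Wang. Annotating simplices with a homology basis and its applications. In \emph{Proc.\ SWAT}, 2012. Numbering as in arXiv:1107.3793.

\bibitem{CCELW}
E.~W. Chambers, \'E.~Colin de Verdi\`ere, J.~Erickson, F.~Lazarus, and K.~Whittlesey. Splitting (complicated) surfaces is hard. \emph{Comput.\ Geom.}, 41(1--2):94--110, 2008.

\bibitem{CEFN}
E.~W. Chambers, J.~Erickson, K.~Fox, and A.~Nayyeri. Minimum cuts in surface graphs. \emph{SIAM J.\ Comput.}, 52(1):156--195, 2023.

\bibitem{CIMY}
T.~M. Chan, R.~Itakura, Z.~Ma, and Y.~Yu. The 3-uniform hyperclique hypothesis is false. arXiv:2611.06813, 2026.

\bibitem{CMZ}
L.~Chen, Y.~Mao, and G.~Zhang. Refuting the Set Cover Conjecture via decision sparsification. arXiv:2612.05587, 2026.

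\bibitem{EH}
J.~Erickson and S.~Har-Peled. Optimally cutting a surface into a disk. \emph{Discrete Comput.\ Geom.}, 31(1):37--59, 2004.

\bibitem{Hru}
P.~Hrube\v{s}. A subquadratic upper bound on sum-of-squares composition formulas. In \emph{Proc.\ CCC}, 2024.

\bibitem{KM}
P.~N. Klein and D.~Marx. A subexponential parameterized algorithm for Subset TSP on planar graphs. In \emph{Proc.\ SODA}, 2014.

\bibitem{KKN}
T.~Koana, S.~Kumabe, and J.~Nederlof. Subexponential-time algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927, 2026.

\bibitem{MPP}
D.~Marx, Ma.~Pilipczuk, and Mi.~Pilipczuk. On subexponential parameterized algorithms for Steiner Tree and Directed Subset TSP on planar graphs. In \emph{Proc.\ FOCS}, 2018.

\bibitem{Ope}
OpenAI. Manuscript containing the Boolean tensor contraction theorem, 2026. Cited after~\cite{After}.

\bibitem{Ring}
A refutation of \#ETH via ring CSPs, and its algorithmic consequences. arXiv:2612.34699, 2026.

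\end{thebibliography}
\end{document}
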